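# A short proof of absolute continuity for randomly switched semiflows with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czapla, Horbacz and Wojewódka-Ściążko proved that, for a class of piecewise-deterministic Markov processes with non-singular maps, a rank condition at one accessible point makes the ergodic stationary laws absolutely continuous. We give a short proof that uses no minorization, change of variables or ergodic theory. A singular part would trap the chain in a null set, whereas a fixed-point argument shows that every trapping set contains almost all of a fixed ellipsoid. The proof needs less smoothness than the original and also gives uniqueness.

## 1. Setting and theorem

Let $Y\subset\mathbb R^d$ be closed, let $I$ be finite, and put $X=Y\times I$. Let $m$ be the product of Lebesgue measure and counting measure on $X$. Let $\Theta$ be a separable metric space with a finite Borel measure $\vartheta$ that is positive on non-empty open sets. This includes both cases in [1], where $\Theta$ is a finite set or an interval.

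The model consists of a rate $\lambda>0$ and the following data, each jointly continuous in its arguments:

- semiflows $S_i:[0,\infty)\times Y\to Y$, for $i\in I$;
- jump maps $w_\theta:Y\to Y$, for $\theta\in\Theta$;
- weights $p_\theta(y)\ge0$ and $\pi_{ij}(y)\ge0$, with $\int p_\theta(y)\,\vartheta(d\theta)=\sum_j\pi_{ij}(y)=1$.

The process follows $S_i$ for an exponential time of rate $\lambda$. It then jumps from its current state $(y,i)$ to $(w_\theta(y),j)$, where $\theta$ has density $p_\theta(y)$ and $j$ has probability $\pi_{ij}(w_\theta(y))$.

To describe one step, put
$$\Omega=[0,\infty)\times\Theta\times I,\qquad \rho=\lambda e^{-\lambda t}dt\otimes\vartheta\otimes(\text{counting measure}).$$
For $x=(y,i)\in X$ and $a=(t,\theta,j)\in\Omega$, set
$$F(x,a)=\big(w_\theta(S_i(t,y)),\,j\big),\qquad q(x,a)=p_\theta(S_i(t,y))\,\pi_{ij}\big(w_\theta(S_i(t,y))\big).$$
For $a=(a_1,\dots,a_k)\in\Omega^k$, let $x_0=x$ and $x_l=F(x_{l-1},a_l)$, and set
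$$F_k(x,a)=x_k,\qquad q_k(x,a)=\prod_{l=1}^k q(x_{l-1},a_l).$$
Write $f_k$ for the $Y$-component of $F_k$. These functions are continuous, and $\rho^{\otimes k}$ is positive on non-empty open subsets of $\Omega^k$.

The transition kernel $P$ of the chain of post-jump locations satisfies
$$P^k(x,E)=\int_{\Omega^k}\mathbf 1_E(F_k(x,a))\,q_k(x,a)\,\rho^{\otimes k}(da).\tag{1}$$
Define also
$$G((y,i),E)=\int_0^\infty\lambda e^{-\lambda t}\,\mathbf 1_E(S_i(t,y),i)\,dt .$$
Kernels act on measures from the right. The stationary laws of the continuous-time process are exactly the measures $\mu G$, where $\mu$ is a $P$-invariant probability measure [2, Theorem 4.4]. This fact only serves to interpret the theorem, and the appendix recalls its proof.

We assume the following, for some $\hat x\in X$.

**(NS) Non-singularity.** Under each $w_\theta$ and each $S_i(t,\cdot)$, preimages of Lebesgue-null sets are null.

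**(L) Regularity.** With its other arguments fixed, each $f_k$ is locally Lipschitz in the times $(t_1,\dots,t_k)\in(0,\infty)^k$.

**(A) Accessibility.** For every $x\in X$ and every open $U\ni\hat x$, there are $k\ge1$ and $a\in\Omega^k$ with $q_k(x,a)>0$ and $F_k(x,a)\in U$.

**(R) Rank.** There are $n\ge d$ and $\hat a\in\Omega^n$, with all times positive, such that $q_n(\hat x,\hat a)>0$ and $f_n(\hat x,\cdot)$, as a function of the $n$ times, is differentiable at $\hat a$ with derivative of rank $d$.

> **Theorem.** Assume (NS), (L), (A) and (R). If $\mu$ is a $P$-invariant probability measure, then $\mu\ll m$ and $\mu G\ll m$. Moreover, there is at most one such $\mu$.

This contains the main result of [1], Theorem 3.2 (we use the numbering of the arXiv preprint). In the notation there, $f_k=\mathcal W_k$ and $q_k=\mathcal P_k\Pi_k$. Conditions (NS) and (A) are the same as there, and (R) follows from conditions (3.4) and (3.5). The standing smoothness assumptions of [1] make $\mathcal W_k$ continuously differentiable in the times, which gives (L).

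## 2. Previous work and what is new

**The original proof.** The argument in [1] has four parts.

1. Frobenius–Perron operators show that absolute continuity is preserved (Lemmas 3.1 and 3.2).
2. Extremality shows that an ergodic measure is either absolutely continuous or singular (Lemma 1.1).
3. Local inversion with parameters and a change of variables give a uniform lower bound for $P^n$ near $\hat x$, separately for the two kinds of $\Theta$ (Lemma 3.3). This follows Benaïm, Le Borgne, Malrieu and Zitt [4].
4. A Lindelöf covering gives uniform accessibility from a set of positive invariant measure (Lemma 3.4).

I know of no later simplification of this proof.

**Related arguments.** For smooth flows without jump maps, absolute continuity and uniqueness are due to Bakhtin and Hurth [3]; see also [4], and [5, 6] for later developments. The absolute continuity proof in [3] already avoids uniform bounds by testing invariance on a null set, an idea we keep. It uses a change of variables, openness of the non-degeneracy condition, the dichotomy in part 2, supports of invariant measures, and ergodic decomposition.

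Deriving irreducibility from accessibility and rank is a classical method [7, Chapter 7], [8]. Gissler, Durmus and Auger [9] extended it to locally Lipschitz models using Clarke's Jacobian and small sets.

The stable covering property in Step 1 below is the *solid controllability* of Agrachev and Sarychev [10], which was applied to absolute continuity in [11]. Shirikyan [12] obtains it by degree theory, then uses Sard's theorem to find a regular point and derive a minorization.

**What is new.** The contribution is the proof. We pass from the covering property to the conclusion by one set inclusion, (4) below, and use accessibility from a single starting point. The dichotomy, the lower bound and the Lindelöf covering all disappear, as does the case distinction on $\Theta$. Part 1 reduces to Tonelli's theorem.

The proof also weakens the hypotheses. It needs a derivative only at one point and only in the times. It needs no smoothness in $\theta$ and no interior-point assumption on $\hat x$ or the jump parameters. Positivity in (R) is needed for only one final index. Uniqueness is a by-product, although under the hypotheses of [1] it could also be deduced from the lower bound there by standard theory.

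Besides basic measure theory, we use two textbook facts:

- Every continuous map of a closed Euclidean ball into itself has a fixed point (Brouwer; see also Remark 1).
- A Lipschitz map from a subset of $\mathbb R^d$ to $\mathbb R^d$ sends null sets to null sets, as one sees by covering with cubes.

## 3. Proof of the theorem

Call a Borel set $E\subset X$ a **trap** if there is a point $x_0\in X$ with $P^k(x_0,E)=1$ for all $k\ge1$.

> **Lemma.** Assume (L), (A) and (R). There is a compact set $D\subset X$ with $m(D)>0$ such that $m(D\setminus E)=0$ for every trap $E$.

*Proof.* **Step 1: nearby paths cover a fixed ellipsoid.** By (R), choose $d$ of the $n$ times for which the Jacobian matrix $J$ of $f_n(\hat x,\cdot)$ at $\hat a$ is invertible. Write $a=(s,u)$, where $s$ lists these times and $u$ lists all other coordinates. Write $\hat a=(\hat s,\hat u)$ and $F_n(\hat x,\hat a)=(\hat w,\hat j)$. Define the continuous error term $e$ by
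$$f_n(x,s,u)=\hat w+J\big(s-\hat s+e(x,s,u)\big).$$
Then $e(\hat x,s,\hat u)=o(|s-\hat s|)$. Hence there is a closed ball $B\subset(0,\infty)^d$, with centre $\hat s$ and radius $2r>0$, such that
$$|e(x,s,u)|<r\quad\text{and}\quad q_n(x,s,u)>0\qquad\text{for all }s\in B\tag{2}$$
holds at $(x,u)=(\hat x,\hat u)$. Since $B$ is compact, (2) holds for all $(x,u)$ in an open neighbourhood $U\times V$ of $(\hat x,\hat u)$. Shrink $V$ so that the final index equals $\hat j$ on $V$.

Let $(x,u)\in U\times V$ and $|z|\le r$. By (2), the map $s\mapsto\hat s+z-e(x,s,u)$ sends $B$ into itself, so it has a fixed point. At that point $f_n(x,s,u)=\hat w+Jz$. Thus
$$D:=\{\hat w+Jz:|z|\le r\}\times\{\hat j\}\ \subset\ F_n(x,B,u)\qquad\text{for all }(x,u)\in U\times V.\tag{3}$$
In particular $D\subset X$, and $m(D)>0$ because $J$ is invertible.

**Step 2: a trap contains almost all of $D$.** Let $E$ be a trap, with starting point $x_0$. By (A), for some $k$ the open set
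$$\{a\in\Omega^k:\ q_k(x_0,a)>0,\ F_k(x_0,a)\in U\}$$
is non-empty. Hence $P^k(x_0,U)>0$ by (1). Since
$$1=P^{k+n}(x_0,E)=\int P^n(x,E)\,P^k(x_0,dx),$$
some $x\in U$ has $P^n(x,E)=1$. Fix this $x$.

By (1) and the positivity in (2), $F_n(x,s,u)\in E$ for almost every $(s,u)\in B\times V$. The open set $V$ has positive measure, so Fubini's theorem gives one $u\in V$ for which
$$Z=\{s\in B:F_n(x,s,u)\notin E\}$$
is Lebesgue-null. By (3),
$$D\setminus E\ \subset\ f_n(x,Z,u)\times\{\hat j\}.\tag{4}$$
By (L), $f_n(x,\cdot,u)$ is Lipschitz on $B$, so the right-hand side is null. ∎

*Proof of the theorem.* **Both $P$ and $G$ preserve absolute continuity.** Let $\eta\ll m$ be a finite measure and let $m(E)=0$. By Tonelli's theorem,
$$\eta P(E)=\int_\Omega\int_X\mathbf 1_E(F(x,a))\,q(x,a)\,\eta(dx)\,\rho(da)=0,$$
because (NS) makes $\{x:F(x,a)\in E\}$ null for each $a$. The same computation with the maps $(y,i)\mapsto(S_i(t,y),i)$ gives $\eta G(E)=0$.

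**Absolute continuity.** Let $\mu$ be a $P$-invariant probability measure. By the Lebesgue decomposition, there is an $m$-null Borel set $N$ such that $\mu|_{X\setminus N}\ll m$. By the previous paragraph, $(\mu|_{X\setminus N})P^k$ gives no mass to $N$. Therefore
$$\mu(N)=\mu P^k(N)=\int_N P^k(x,N)\,\mu(dx)\qquad(k\ge1).$$
So $\mu$-almost every $x\in N$ satisfies $P^k(x,N)=1$ for all $k$. By the lemma, the null set $N$ is not a trap, so no such $x$ exists. Hence $\mu(N)=0$. This proves $\mu\ll m$, and then $\mu G\ll m$.

**Uniqueness.** Suppose $\mu\ne\mu'$ are invariant probability measures. The positive and negative parts $\sigma^\pm$ of $\sigma=\mu-\mu'$ are then both non-zero. Let $E$ be the positive set of a Hahn decomposition of $\sigma$. For every $k\ge1$,
$$\sigma^+(X)=\sigma(E)=\int P^k(x,E)\,\sigma^+(dx)-\int P^k(x,E)\,\sigma^-(dx).$$
This forces $P^k(\cdot,E)=1$ almost everywhere for $\sigma^+$, and $P^k(\cdot,E)=0$ almost everywhere for $\sigma^-$. Thus $E$ and $X\setminus E$ are both traps. The lemma gives $m(D)=0$, a contradiction. ∎

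**Remark 1.** The proof in [1] uses joint continuity of the time derivative of $f_n$ in all variables. Under that assumption, the contraction principle can replace Brouwer's theorem. Choose $B$, $U$ and $V$ so small that also $\|\partial_s e\|\le\frac12$; the self-map in Step 1 is then a contraction.

**Remark 2.** Condition (A) was used only to find $k$ with $P^k(x_0,U)>0$. By the portmanteau theorem, this also holds if $P^k(x,\cdot)$ converges weakly, for every $x$, to a measure whose support contains $\hat x$. So the same proof gives [1, Corollary 3.1].

## Appendix: stationary laws in continuous time

For completeness, we prove the known correspondence quoted in Section 1. It is not used in Section 3.

Let $P_t$ be the transition semigroup of the process, and put
$$K_t((y,i),E)=e^{-\lambda t}\mathbf 1_E(S_i(t,y),i),$$
$$W((y,i),E)=\sum_j\int_\Theta\mathbf 1_E(w_\theta(y),j)\,\pi_{ij}(w_\theta(y))\,p_\theta(y)\,\vartheta(d\theta).$$
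Then $K_sK_t=K_{s+t}$, $G=\lambda\int_0^\infty K_s\,ds$ and $P=GW$. Decomposing at the last jump before time $t$ gives
$$P_t=K_t+\lambda\int_0^tP_{t-s}WK_s\,ds.\tag{5}$$

If $\nu$ is stationary, apply (5) to $\nu$ and let $t\to\infty$ to get $\nu=\nu WG$. Then $\mu=\nu W$ satisfies $\mu G=\nu$ and $\mu P=\mu$.

Conversely, let $\mu P=\mu$ and $\nu=\mu G$. Then $\nu W=\mu$, so $\nu=\nu K_t+\lambda\int_0^t\nu WK_s\,ds$. Together with (5), this gives
$$\nu P_t-\nu=\lambda\int_0^t(\nu P_{t-s}-\nu)WK_s\,ds .$$
Hence, for each $T>0$, the finite number $M=\sup_{t\le T}\|\nu P_t-\nu\|_{\mathrm{TV}}$ satisfies $M\le(1-e^{-\lambda T})M$. So $M=0$, and $\nu$ is stationary. ∎

## References

1. D. Czapla, K. Horbacz, H. Wojewódka-Ściążko, *On absolute continuity of invariant measures associated with a piecewise-deterministic Markov process with random switching between flows*, Nonlinear Anal. 213 (2021), 112522; arXiv:2004.06798.
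2. D. Czapla, K. Horbacz, H. Wojewódka-Ściążko, *Ergodic properties of some piecewise-deterministic Markov process with application to gene expression modelling*, Stochastic Process. Appl. 130 (2020).
3. Y. Bakhtin, T. Hurth, *Invariant densities for dynamical systems with random switching*, Nonlinearity 25 (2012); arXiv:1203.5744.
4. M. Benaïm, S. Le Borgne, F. Malrieu, P.-A. Zitt, *Qualitative properties of certain piecewise deterministic Markov processes*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015); arXiv:1204.4143.
5. M. Benaïm, O. Tough, *On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching*, Probab. Theory Related Fields 192 (2025), 1283–1324.
6. T. Hurth, E. Strickler, *Ergodicity and regularity properties of ODEs with semi-Markov switching*, arXiv:2509.25936.
7. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
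8. A. Chotard, A. Auger, *Verifiable conditions for the irreducibility and aperiodicity of Markov chains by analyzing underlying deterministic models*, Bernoulli 25 (2019); arXiv:1508.01644.
9. A. Gissler, A. Durmus, A. Auger, *On the irreducibility and convergence of a class of nonsmooth nonlinear state-space models on manifolds and their applications to zeroth-order optimization*, arXiv:2402.06447.
10. A. Agrachev, A. Sarychev, *Navier–Stokes equations: controllability by means of low modes forcing*, J. Math. Fluid Mech. 7 (2005).
11. A. Agrachev, S. Kuksin, A. Sarychev, A. Shirikyan, *On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier–Stokes equations*, Ann. Inst. H. Poincaré Probab. Statist. 43 (2007).
12. A. Shirikyan, *Controllability implies mixing I. Convergence in the total variation metric*, arXiv:1803.01892.
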